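# Relaxation of the ghost cluster algorithm in linear and nonlinear fields at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ghost-transformation algorithm of Kent-Dobias and Sethna extends Wolff dynamics to external fields, with simulations as the evidence for its efficiency. We prove an efficiency bound for the XY model on every graph of bounded degree and at every temperature. In a field of strength $h$, the algorithm relaxes in $O(N/h)$ cluster flips, where $N$ is the number of sites. The field may vary from site to site and may contain nonlinear anisotropies of order $h$, including fourfold and sixfold harmonics. A variant that abandons clusters on contact with the ghost has autocorrelation time $O(h^{-2})$ in machine time per site, uniformly in the volume. The proof shows that the torque exerted by the field is a monotone function of a two-cluster representation.

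---

Cluster algorithms are the standard remedy for critical slowing down in lattice spin models [1,2]. Their correctness follows from a short detailed-balance argument. Their speed is much harder to establish, and is usually measured rather than derived.

Kent-Dobias and Sethna [3] extended the Wolff algorithm to arbitrary fields by placing a symmetry transformation on a ghost site. They proved detailed balance and found numerically that, at criticality in a linear field $h$, the autocorrelation time per site approaches a power $h^{-z\nu/\beta\delta}$ independent of system size. They also applied the method to the XY model in harmonic fields, without analyzing its speed there.

Rigorous results at all temperatures have centered on Ising spins. Swendsen–Wang dynamics mixes in polynomial time without a field [4] and with one [5]. Chen *et al.* [6] obtained a volume-independent gap in a field, with a bound that deteriorates exponentially in $h^{-2}$. Wolff dynamics has been analyzed on the Ising chain [7]. For $\mathrm O(n)$ spins on general graphs, volume-independent gaps are known for local dynamics at high temperature [8,9].

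We show that the autocorrelation time per site of a ghost cluster algorithm for the XY model is bounded by a power of $1/h$ that does not depend on the graph or the temperature. The bound therefore holds at the critical point and throughout the low-temperature phase. It covers an infinite-dimensional family of nonlinear fields. We know of no earlier bound of this kind for continuous spins.

Several ingredients are borrowed. The splitting of XY spins into two Ising spins and an angle, and its monotonicity, go back to Refs. [10,11]; see also Ref. [12]. D'Alimonte and Lammers [13] used an ordered representation of this type, with a monotone dynamics, to prove analyticity in the disordered phase. The gap of a monotone chain is known to be governed by increasing functions [14,15]. Local Ward identities are classical [16], as is the comparison of bond and cluster dynamics [17]. Our contribution is to use the Ward identity as a monotone test function, and to find nonlinear fields for which this works.

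## I. Clusters in a Field

Let $G=(V,E)$ have $N$ sites and degrees at most $\Delta\ge1$. Each site carries a spin $s_i=(x_i,y_i)=(\cos\theta_i,\sin\theta_i)$. With the temperature absorbed into the parameters, the Gibbs measure is

$$
\mu(ds)\propto\exp\Big[\sum_{\{i,j\}\in E}J_{ij}\,s_i\cdot s_j+\sum_iB_i(s_i)\Big]\prod_id\theta_i,\qquad 0<J_{ij}\le J. \tag{1}
$$

A ghost site $0$ is joined to every site. We describe the algorithm of Ref. [3] in the frame of its ghost, where it acts directly on the physical spins.

**Algorithm 1 (ghost Wolff).**

1. Draw a uniform seed in $V$, and draw a reflection $r$ from a fixed law.
2. Independently open each bond $\{i,j\}$ with probability $[1-e^{J_{ij}(rs_i-s_i)\cdot s_j}]_+$ and each bond $\{0,i\}$ with probability $[1-e^{B_i(rs_i)-B_i(s_i)}]_+$.
3. Let $\mathcal C$ be the cluster of the seed. If $0\notin\mathcal C$, reflect the spins in $\mathcal C$. Otherwise reflect those in $V\setminus\mathcal C$.

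Let $w$ be the Boltzmann weight of a bond and $w^r$ its weight with one end reflected. In the joint law of spins and bonds, a closed bond has weight $\min(w,w^r)$ and an open one has weight $[w-w^r]_+$. Reflecting any union of clusters not containing the ghost preserves these weights, which gives detailed balance.

Detailed balance survives if moves are rejected according to the bonds alone. Let $r_1$ be the reflection $x\mapsto-x$ and $r_2$ the reflection $y\mapsto-y$.

**Algorithm 2 (pruned).** Draw a uniform seed and make one of three equally likely moves.

1. Grow the cluster for $r_1$ breadth first, testing each site's ghost bond before its other bonds. Abandon the move as soon as a ghost bond opens. If none does, reflect the cluster.
2. Do the same for $r_2$.
3. Draw a uniform reflection, and apply it to the seed if none of the seed's bonds opens.

Abandoning clusters that attach to a fixed spin is a familiar device. Here it avoids the cost of order $N$ of processing the ghost. Let $T$ be the number of sites processed in one step.

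The relaxation time of either algorithm is

$$
t_{\rm rel}=\sup_f\frac{\operatorname{Var}_\mu f}{\tfrac12\,\mathsf E\,[f(s')-f(s)]^2},
$$

where $s\sim\mu$ and $s'$ is the state one step later. It bounds the integrated autocorrelation time of every square-integrable observable. As in Ref. [3], we convert steps to machine time per site by setting $\tau=t_{\rm rel}\langle T\rangle/N$.

We next specify the fields. Let $\mathcal K$ be the cone of continuously differentiable functions $w$ on $[-1,1]$ that are nondecreasing and concave, and for which

$$
t\mapsto\sqrt{1-t^2}\,[w'(t)+w'(-t)]\quad\text{is nonincreasing on }[0,1].
$$

For $0<h\le1$ and $\rho\ge1$, call the field **admissible** if, in one orthonormal frame common to all sites and up to additive constants,

$$
B_i(s)=u_i(x)+v_i(y),\qquad u_i(t)-ht,\ \ v_i(t)-ht\in\mathcal K,\qquad u_i',\,v_i'\le\rho h. \tag{2}
$$

The reflections $r_1,r_2$ always refer to this frame.

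**Theorem.** *There is a constant $C$, depending only on $\Delta$, $J$ and $\rho$, with the following properties.*

*(a) In an admissible field, Algorithm 2 has $t_{\rm rel}\le CN/h$ and $\langle T\rangle\le C/h$. Hence*

$$
\tau\le C^2h^{-2}\qquad\text{for every }N.
$$

*(b) In an admissible field, Algorithm 1 has $t_{\rm rel}\le CN/(\gamma h)$ whenever its reflection law dominates $\gamma(\delta_{r_1}+\delta_{r_2}+\mathrm{uniform})$.*

*(c) In a uniform linear field $B_i(s)=H\cdot s$ with $0<|H|\le2$, Algorithm 1 with uniformly drawn reflections has $t_{\rm rel}\le CN/|H|$, where $\rho=2$.*

Throughout the proof we write $S=\Delta J+\rho$.

## II. Adding an Order

Write $s_i=(\sigma_ia_i,\sigma_i'b_i)$, where $\sigma_i,\sigma_i'=\pm1$, $a_i=\cos\alpha_i$, $b_i=\sin\alpha_i$ and $0<\alpha_i<\pi/2$. Set $\sigma_0=\sigma_0'=1$. Let $u_i^\pm$ and $v_i^\pm$ be the even and odd parts of $u_i$ and $v_i$, and define

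$$
K_{ij}=J_{ij}a_ia_j,\quad K_{0i}=u_i^-(a_i),\qquad K'_{ij}=J_{ij}b_ib_j,\quad K'_{0i}=v_i^-(b_i).
$$

By (2), $u_i^-$ and $v_i^-$ are increasing and lie between $ht$ and $\rho ht$ on $[0,1]$. The exponent in (1) becomes

$$
\sum_e(K_e\sigma_e+K_e'\sigma_e')+\sum_i[u_i^+(a_i)+v_i^+(b_i)],
$$

where $e$ runs over lattice and ghost bonds, and $\sigma_e$ is the product of the signs at its ends.

Given the spins, draw the open bonds $\omega$ for $r_1$ and $\omega'$ for $r_2$ independently. A bond belongs to $\omega$ with probability $1-e^{-2K_e}$ if $\sigma_e=1$, and never otherwise. Put $\xi=(\alpha,\omega,\omega')$. The Edwards–Sokal coupling [18] gives two facts.

- Given $\alpha$, the sets $\omega$ and $\omega'$ are independent. The law of $\omega$ is the random-cluster measure proportional to $2^{k(\omega)}\prod_{e\in\omega}(e^{2K_e}-1)$, where $k$ counts clusters. The law of $\omega'$ is the same with $K'$.
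- Given $\xi$, the signs $\sigma$ are constant on the clusters of $\omega$, and the signs $\sigma'$ on those of $\omega'$. They are $+1$ on the ghost's clusters, and independent and uniform on the others.

Random-cluster measures of this kind are positively associated. They increase stochastically with the couplings and with the wiring of the boundary [19].

We order the configurations by

$$
\xi\preceq\hat\xi\iff a_i\le\hat a_i\ \text{for all }i,\quad\omega\subseteq\hat\omega,\quad\omega'\supseteq\hat\omega'.
$$

Exchanging $x$ and $y$ reverses this order and preserves admissibility.

The *star* of site $i$ consists of $\alpha_i$ and the states in $\omega$ and $\omega'$ of all bonds at $i$, including its ghost bond. Let $\xi^i$ denote the remaining variables. Write $\mathsf P_i$, $\mathsf E_i$ and $\operatorname{Cov}_i$ for probability, expectation and covariance given $\xi^i$. An *outside cluster* is a cluster of $\omega$ or $\omega'$ after site $i$ has been deleted.

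**Lemma 1.**

*(i) Given $\xi^i$, the spin $s_i$ and the signs of the outside clusters not containing the ghost have a joint density proportional to $\exp[\sum_jJ_{ij}s_i\cdot s_j+B_i(s_i)]$, relative to the uniform product measure. This density lies in $[e^{-4S},e^{4S}]$.*

*(ii) The operator $\mathsf E_i$ maps bounded increasing functions to increasing functions.*

*(iii) The measure $\mathsf P_i$ is positively associated, and remains so when reweighted by a positive function of $\alpha_i$.*

*Proof.* Sum out the bonds of the star. Every other bond of $\omega$ has weight $e^{-K_e}$ if closed and $2\sinh(K_e)\,\mathbf 1[\sigma_e=1]$ if open, and likewise for $\omega'$. These weights involve the signs only by making them constant on outside clusters. The remaining factor is the one in (i). After a constant is subtracted, its exponent has absolute value at most $2S$.

For an outside cluster $\mathcal C$ of $\omega$, set $H_{\mathcal C}=\sum_{j\in\mathcal C\setminus\{0\}}J_{ij}a_j$, with $J_{ij}=0$ for non-neighbors. Write $H_0$ for this sum over the ghost's cluster. Summing over signs in (i) shows that $\alpha_i$ has density proportional to $e^{u_i^+(a_i)+v_i^+(b_i)}Z(a_i)\tilde Z(b_i)$, where

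$$
Z(a)=\cosh[u_i^-(a)+aH_0]\prod_{\mathcal C\not\ni0}\cosh(aH_{\mathcal C}),
$$

and $\tilde Z$ is the corresponding expression for $\omega'$. We have

$$
\frac{d\log Z}{da}=[(u_i^-)'(a)+H_0]\tanh[u_i^-(a)+aH_0]+\sum_{\mathcal C\not\ni0}H_{\mathcal C}\tanh(aH_{\mathcal C}).
$$

This expression increases when any $H_{\mathcal C}$ or $H_0$ increases. It also increases when two clusters merge, whether or not one of them is the ghost's. Raising $\xi^i$ therefore multiplies $Z$ by a nondecreasing function of $a_i$. Similarly, it multiplies $\tilde Z$ by a nonincreasing function of $b_i$. So $a_i$ increases stochastically.

Given $\alpha_i$, the star bonds of $\omega$ and $\omega'$ have independent random-cluster laws. The first increases with $a_i$ and $\xi^i$, and the second decreases. This proves (ii).

For (iii), condition on $\alpha_i$. Two increasing functions have nonnegative conditional covariance, and their conditional means are both nondecreasing in $a_i$. Their total covariance is thus nonnegative, whatever the law of $\alpha_i$. ∎

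## III. Examples

### A. Linear fields

Every function $w(t)=ct$ with $c\ge0$ belongs to $\mathcal K$. Fields $B_i(s)=H_i\cdot s$ are therefore admissible when both components of every $H_i$ lie in $[h,\rho h]$. Their magnitudes and directions may otherwise vary arbitrarily between sites.

A uniform field $H$ with $|H|\le2$ is admissible, with $h=|H|/2$ and $\rho=2$, in every frame in which its polar angle lies in $[\pi/6,\pi/3]$.

### B. Anisotropies of arbitrary shape

Consider

$$
B(s)=H_1x+H_2y+A_1(x)+A_2(y), \tag{3}
$$

where $H_1,H_2\in[3h,(\rho-2)h]$ and the first three derivatives of $A_1,A_2$ are bounded in absolute value by $h$. The functions $A_1,A_2$ need be neither even nor concave.

Such a field is admissible. Subtract the constant $h(x^2+y^2)/2$, so that $u(t)=H_1t-ht^2/2+A_1(t)$. Then $w=u-ht$ satisfies $w'\ge0$ and $w''\le0$, while $u'\le\rho h$. The function $g(t)=[w'(t)+w'(-t)]/2$ obeys $g\ge h$ and $g'(t)\le ht$ on $[0,1]$. Hence $(1-t^2)g'\le tg$, which is the last condition defining $\mathcal K$. The same argument applies to $v$.

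## IV. Performance

We first bound the gap of an auxiliary dynamics that resamples stars, and then compare it with cluster flips.

### A. The torque

The torque on spin $i$ is the derivative of the exponent in (1) with respect to $\theta_i$:

$$
t_i=\sum_jJ_{ij}(x_iy_j-y_ix_j)+x_iv_i'(y_i)-y_iu_i'(x_i).
$$

Define $g_i=\mathsf E[t_i\mid\xi]$ and $\Gamma=\sum_ig_i$, along with

$$
p_i=\mathsf E[x_i\mid\xi]=a_i\mathbf 1[i\leftrightarrow0\text{ in }\omega],\qquad q_i=\mathsf E[y_i\mid\xi]=b_i\mathbf 1[i\leftrightarrow0\text{ in }\omega'].
$$

Each $p_i$ is increasing and each $q_i$ is decreasing.

**Lemma 2.** *For every $i$, we have $\mathsf E_ig_i=0$ and $|g_i|\le S(p_i+q_i)$, and the function $\Gamma-h(p_i-q_i)$ is increasing.*

*Proof.* By Lemma 1(i), given $\xi^i$ and all other spins, $t_i$ is the logarithmic derivative of the density of $\theta_i$. It integrates to zero around the circle, so $\mathsf E_ig_i=0$.

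Put $U_i=\mathsf E[u_i'(x_i)\mid\xi]$ and $V_i=\mathsf E[v_i'(y_i)\mid\xi]$. Since $\sigma$ and $\sigma'$ are independent given $\xi$,

$$
g_i=p_i\Big(\sum_jJ_{ij}q_j+V_i\Big)-q_i\Big(\sum_jJ_{ij}p_j+U_i\Big).
$$

Both brackets lie in $[0,S]$, which gives the bound on $|g_i|$.

The pair terms cancel in the sum over sites, leaving

$$
\Gamma=h\sum_j(p_j-q_j)+\sum_j\big[p_j(V_j-h)-q_j(U_j-h)\big].
$$

Let $w=v_j-ht\in\mathcal K$. Then

$$
a_j(V_j-h)=\sqrt{1-b_j^2}\times
\begin{cases}
w'(b_j)&\text{if }j\leftrightarrow0\text{ in }\omega',\\
\tfrac12[w'(b_j)+w'(-b_j)]&\text{otherwise.}
\end{cases}
$$

By the definition of $\mathcal K$, both expressions are nonnegative and nonincreasing in $b_j$. By concavity, the second is at least the first. Thus $a_j(V_j-h)$ is nonnegative and increasing in $\xi$, and so is $p_j(V_j-h)$. By symmetry, $q_j(U_j-h)$ is decreasing. Every term of $\Gamma-h(p_i-q_i)$ is therefore increasing. ∎

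### B. Relaxation of stars

We need a strict version of Lemma 1(iii), proved in the Appendix.

**Lemma 3.** *There is $\kappa\in(0,1)$, depending only on $S$, such that every bounded increasing $f$ satisfies*

$$
\begin{aligned}
\operatorname{Cov}_i(f,p_i)&\ge\kappa\,\mathsf E_i\big[|f-\mathsf E_if|\,(p_i+\mathsf E_ip_i)\big],\\
\operatorname{Cov}_i(f,-q_i)&\ge\kappa\,\mathsf E_i\big[|f-\mathsf E_if|\,(q_i+\mathsf E_iq_i)\big].
\end{aligned}
$$

**Proposition 4.** *With $\lambda=\kappa h/S$, every square-integrable $F(\xi)$ satisfies*

$$
\operatorname{Var}F\le\lambda^{-1}\sum_i\mathsf E(F-\mathsf E_iF)^2. \tag{4}
$$

*Proof.* Let $\mathcal L=\sum_i(\mathsf E_i-I)$, a bounded self-adjoint operator. Take a bounded increasing $f$ and put $f_t=e^{t\mathcal L}f$. By Lemma 1(ii), $f_t$ is increasing.

Set $m(t)=\mathsf E[f_t\Gamma]$. Lemmas 1(iii), 2 and 3 give

$$
\begin{aligned}
-m'(t)&=\sum_i\mathsf E\operatorname{Cov}_i(f_t,\Gamma)\ge h\sum_i\mathsf E\operatorname{Cov}_i(f_t,p_i-q_i)\\
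&\ge\kappa h\sum_i\mathsf E\big[|f_t-\mathsf E_if_t|\,(p_i+q_i+\mathsf E_ip_i)\big].
\end{aligned}\tag{5}
$$

On the other hand, $\mathsf E_ig_i=0$ gives

$$
|m(t)|=\Big|\sum_i\mathsf E[(f_t-\mathsf E_if_t)\,g_i]\Big|\le S\sum_i\mathsf E\big[|f_t-\mathsf E_if_t|\,(p_i+q_i)\big].
$$

Hence $-m'\ge\lambda|m|$. A negative value of $m$ would grow without bound, whereas $m$ is bounded. It follows that

$$
0\le m(t)\le m(0)e^{-\lambda t}.
$$

We now pass from this one observable to the whole spectrum. By Lemma 1(i), $\mathsf P_i(\alpha_i\le\pi/4)\ge e^{-4S}/2$. Given such an angle, the ghost bond lies in $\omega$ with probability at least $\tanh K_{0i}\ge\tanh(h/\sqrt2)$. So $\mathsf E_ip_i\ge p_*$ for a constant $p_*>0$. By (5),

$$
\kappa hp_*\|\mathcal Lf_t\|_1\le-m'(t).
$$

The law of $\xi$ has a positive density relative to a product measure, so only constants are fixed by every $\mathsf E_i$. Thus $f_t\to\mathsf Ef$ in $L^2$. Integrating the last inequality from $t$ to infinity gives

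$$
\operatorname{Cov}(f,f_t)\le\|f\|_\infty\|f_t-\mathsf Ef\|_1\le\frac{\|f\|_\infty\,m(0)}{\kappa hp_*}\,e^{-\lambda t}.
$$

The spectral measure of $f-\mathsf Ef$ for $-\mathcal L$ therefore has no mass below $\lambda$. The prefactor plays no role in this conclusion.

Bounded increasing functions span a dense subspace of $L^2$, because the sets $\{\xi\succeq\hat\xi\}$ are closed under intersection and generate the Borel sets. The same spectral statement thus holds for every function, and this is (4). ∎

### C. Relaxation of clusters

For a reflection $r$, let $\mathcal C_i$ be the cluster of site $i$, and let $\nabla_{\mathcal C}f$ be the change in $f$ when the spins in $\mathcal C$ are reflected. Define

$$
W_r(f)=\sum_i\mathsf E\big[(\nabla_{\mathcal C_i}f)^2;\ 0\notin\mathcal C_i\big],\qquad
W_*(f)=\sum_i\mathsf E\big[(\nabla_{\{i\}}f)^2;\ \mathcal C_i=\{i\}\big],
$$

where the reflection in $W_*$ is uniform. Put $W=W_{r_1}+W_{r_2}+W_*$.

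**Proposition 5.** *Every $f\in L^2(\mu)$ satisfies*

$$
\operatorname{Var}_\mu f\le\frac{C_1}{h}\,W(f),\qquad C_1=\frac{2\Delta Se^{12S}}{\kappa}. \tag{6}
$$

*Proof.* Let $F=\mathsf E[f\mid\xi]$, so that $\operatorname{Var}f=\mathsf E\operatorname{Var}(f\mid\xi)+\operatorname{Var}F$. For independent variables, the Efron–Stein inequality bounds the variance by the sum of the mean one-variable variances. Applied to the cluster signs, it gives

$$
\mathsf E\operatorname{Var}(f\mid\xi)\le\tfrac14(W_{r_1}+W_{r_2}). \tag{7}
$$

To bound $\operatorname{Var}F$, fix $i$. Let $\mathcal F_i$ be generated by $\xi^i$ and the signs of those outside clusters that contain neither the ghost nor a neighbor of $i$. These signs are independent and uniform given $\xi$, and also given $\xi^i$. Hence $\mathsf E[\mathsf E[f\mid\mathcal F_i]\mid\xi]=\mathsf E_iF$. Jensen's inequality then gives

$$
\mathsf E(F-\mathsf E_iF)^2\le\mathsf E\operatorname{Var}(f\mid\mathcal F_i).
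$$

Given $\mathcal F_i$, the free variables are $s_i$ and the signs of the outside clusters that neighbor $i$ and do not contain the ghost. By Lemma 1(i), their density relative to the uniform product measure lies in $[e^{-4S},e^{4S}]$. Change to that measure, apply Efron–Stein, and change back:

$$
\mathsf E\operatorname{Var}(f\mid\mathcal F_i)\le e^{8S}\Big\{\mathsf E\!\int[f(s^{i\to\theta})-f(s)]^2\frac{d\theta}{2\pi}+\mathsf E\sum_{\mathcal C}(\nabla_{\mathcal C}f)^2\Big\}. \tag{8}
$$

Here $s^{i\to\theta}$ has spin $i$ moved to angle $\theta$. The sum runs over the neighboring outside clusters just described, of both $\omega$ and $\omega'$.

A uniform reflection sends $s_i$ to a uniform point of the circle. Whatever the reflection, all bonds at $i$ are closed with probability at least $e^{-4S}$. The first term in braces therefore sums over $i$ to at most $e^{4S}W_*$.

Given the spins and the outside bonds, all bonds of $\omega$ at $i$ are closed with probability at least $e^{-2S}$. In that event, the outside cluster of a neighbor $j$ is its full cluster $\mathcal C_j$. The same holds for $\omega'$. Each $j$ has at most $\Delta$ neighbors, so the second term sums to at most $\Delta e^{2S}(W_{r_1}+W_{r_2})$.

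Combining these bounds with (4) gives $\operatorname{Var}F\le\Delta e^{12S}W/\lambda$. Adding (7) proves (6). ∎

The bounds on $t_{\rm rel}$ in the Theorem follow. The denominator in the definition of $t_{\rm rel}$ equals $W/(6N)$ for Algorithm 2. In case (b) it is at least $\gamma W/(2N)$.

For (c), let $\overline W$ be the average of $W_r$ over uniform $r$. The denominator is at least $\overline W/(2N)$. Average (6) over the frames of Sec. III A. The normals of $r_1$ and $r_2$ each sweep one sixth of all directions, and the two ranges are disjoint. The average of $W_{r_1}+W_{r_2}$ is therefore at most $6\overline W$. Also $W_*\le\overline W$, so $t_{\rm rel}\le28C_1N/|H|$.

### D. The cost of a step

It remains to bound $\langle T\rangle$ for Algorithm 2. Move 3 has $T=1$, and moves 1 and 2 are symmetric.

For move 1, ignore the ghost bonds and list the seed's lattice cluster $\mathcal C'$ in the order of exploration $j_1,j_2,\dots$. All its sites share one sign $\sigma$.

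If $\sigma=1$, the first $n$ sites have no ghost bond with conditional probability $\exp(-2\sum_{k\le n}K_{0j_k})$. If $\sigma=-1$, no ghost bond opens. Reflecting $\mathcal C'$ then maps the configuration, with its weight and order of exploration preserved, to one with $\sigma=1$ and no ghost bond on $\mathcal C'$. Consequently,

$$
\mathsf P(T>n)\le2\,\mathsf E\Big[\exp\Big(-2h\sum_{k\le n}a_{j_k}\Big);\ |\mathcal C'|>n\Big].
$$

Set $a_*=e^{-4S}/(16\Delta^4)$. Given all other spins, $a_j\le a_*$ has probability at most $e^{4S}a_*$. At most $\Delta^{2n}$ connected sets of $n$ sites contain the seed, since each is traced by a walk of fewer than $2n$ steps. The probability that one of them has $a_j\le a_*$ on at least half its sites is at most

$$
\Delta^{2n}\,2^n\,(e^{4S}a_*)^{n/2}=2^{-n}.
$$

Therefore $\mathsf P(T>n)\le2(e^{-ha_*n}+2^{-n})$. Summing over $n\ge0$ gives $\langle T\rangle\le6+2/(a_*h)$, which completes the proof of the Theorem. ∎

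The factor $N$ in the relaxation time of Algorithm 2 cannot be improved. The observable $a_i$ has variance bounded below, and it changes only when move 3 is made with seed $i$.

## V. Applying Harmonic Fields

Harmonic fields model the anisotropy due to a lattice or substrate [20], and were the nonlinear application in Ref. [3]. Consider

$$
B(s)=H\cdot s+h_n\cos n\theta,\qquad n\ge3,
$$

with $H$ in any direction and $0<|H|\le12$.

The symmetry axes of $\cos n\theta$ are spaced by $\pi/n\le\pi/3$. One of them can therefore serve as the $x$-axis of a frame in which $H$ has polar angle in $[\pi/12,5\pi/12]$. Both components of $H$ are then at least $|H|/4$.

In this frame, $\cos n\theta$ is a Chebyshev polynomial in $x$, up to sign. By Markov's inequality for polynomials, its first three derivatives are bounded by $n^6$. So (3) applies, with $h=|H|/12$ and $\rho=14$, whenever

$$
|h_n|\le\frac{|H|}{12n^6}.
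$$

This covers the threefold, fourfold and sixfold fields with either sign, at every temperature.

The constant can be much better in particular cases. Take $B=h_1\cos\theta+h_4\cos4\theta$ with $h_4\ge0$, and rotate the frame by $\pi/4$. Up to a constant,

$$
B=\frac{h_1}{\sqrt2}(x+y)-4h_4(x^4+y^4).
$$

Both parts are concave with linear odd part. The field is admissible as soon as $h_1>16\sqrt2\,h_4$, with

$$
h=\min\Big\{1,\ \frac{h_1}{\sqrt2}-16h_4\Big\},\qquad\rho h=\frac{h_1}{\sqrt2}+16h_4.
$$

For comparison, $B$ acquires a second local maximum when $h_1<16h_4$. The Theorem thus reaches to within a factor $\sqrt2$ of the anisotropy at which the field stops being a single well.

## VI. Conclusions

We have proved that ghost cluster dynamics for the XY model relaxes in $O(N/h)$ flips at every temperature, in linear fields and in a broad family of nonlinear ones. For the pruned algorithm, the machine time per site is $O(h^{-2})$ in every volume. Any scaling law $\tau\sim h^{-z\nu/\beta\delta}$ obeyed by that algorithm must therefore have $z\nu/\beta\delta\le2$, in every dimension.

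The result has limits. We do not claim that the exponent 2 is sharp, and the constant grows exponentially with $\Delta J$. For Algorithm 1 we bound the number of flips; the volume-independent machine time is proved only for Algorithm 2. The nonlinear part of the field must have the separable form (2) and be accompanied by a sufficiently strong linear part. Pure harmonic fields, and spins with three or more components, are not covered.

## Appendix: Strict Positive Association

We prove Lemma 3. Fix $i$ and $\xi^i$, and write $\alpha=\alpha_i$. In this appendix, $\omega$ and $\omega'$ denote only the bonds of the star.

**Step 1.** We find $c_0>0$, depending only on $S$, such that every increasing event $A$ satisfies

$$
\operatorname{Cov}_i(\mathbf 1_A,\phi)\ge c_0\,\mathsf P_i(A)\mathsf P_i(A^c)\qquad\text{for }\phi=a_i\text{ and }\phi=-b_i. \tag{9}
$$

Exchanging $x$ with $y$, and $A$ with $A^c$, interchanges the two claims. We may therefore assume that $A$ contains the configuration $(\alpha,\omega,\omega')=(\pi/4,\varnothing,\varnothing)$.

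Let $\psi_\alpha$ and $\psi'_\alpha$ be the laws of $\omega$ and $\omega'$ given $\alpha$. The function $\Pi(\alpha)=\mathsf P_i(A^c\mid\alpha)$ is nondecreasing. Define $\epsilon\in(0,\pi/8)$ by $\sqrt2\,Se^{2S}\sin\epsilon=1/2$.

For each bond at $i$, we have $K'_e(\epsilon)/K'_e(\pi/4)\le\sqrt2\,S\sin\epsilon<1$. By convexity, the same bound holds for the ratio of the weights $e^{2K'_e}-1$. Also $\psi'_{\pi/4}(\varnothing)\ge e^{-2S}$, since opening bonds cannot increase the number of clusters. For every $\omega'\ne\varnothing$, it follows that

$$
\frac{\psi'_\epsilon(\omega')}{\psi'_{\pi/4}(\omega')}\le e^{2S}(\sqrt2\,S\sin\epsilon)^{|\omega'|}\le\frac12.
$$

Let $D=\{(\omega,\omega'):(\pi/4,\omega,\omega')\notin A\}$. This set is decreasing in $\omega$, and by our assumption it contains no configuration with $\omega'=\varnothing$. Since $A$ is increasing and $\psi_\epsilon$ dominates $\psi_{\pi/4}$,

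$$
\Pi(\epsilon)\le(\psi_\epsilon\otimes\psi'_\epsilon)(D)\le(\psi_{\pi/4}\otimes\psi'_\epsilon)(D)\le\tfrac12\Pi(\pi/4).
$$

Take independent angles $\alpha,\hat\alpha$ from $\mathsf P_i$. Then

$$
\operatorname{Cov}_i(\mathbf 1_A,\phi)=\tfrac12\,\mathsf E\big\{[\Pi(\hat\alpha)-\Pi(\alpha)][\phi(\alpha)-\phi(\hat\alpha)]\big\},
$$

and the integrand is nonnegative. On the region $\alpha\le\epsilon$, $\hat\alpha\ge\pi/4$, the first factor is at least $\Pi(\hat\alpha)/2$ and the second is at least $1/5$. Keeping this region and its mirror image, and using the monotonicity of $\Pi$, gives

$$
\operatorname{Cov}_i(\mathbf 1_A,\phi)\ge\tfrac1{10}\,\mathsf P_i(\alpha\le\epsilon)\,\mathsf P_i(\alpha\ge\pi/4)\,\mathsf P_i(A^c).
$$

By Lemma 1(i), this proves (9) with $c_0=\epsilon e^{-8S}/(10\pi)$.

**Step 2.** Put $P=\mathsf P_i(A)$ and $\hat P=\mathsf E_i[p_i\mathbf 1_A]/\mathsf E_ip_i$. Weighting by $p_i$ amounts to weighting by $a_i$ and then conditioning on the increasing event $\{i\leftrightarrow0\}$. By (9), the first operation raises the probability of $A$ by at least $c_0P(1-P)$. By Lemma 1(iii), the second cannot lower it. Thus

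$$
\hat P-P\ge c_0P(1-P).
$$

Now $\operatorname{Cov}_i(\mathbf 1_A,p_i)=(\hat P-P)\,\mathsf E_ip_i$, while

$$
\frac{\mathsf E_i[|\mathbf 1_A-P|(p_i+\mathsf E_ip_i)]}{\mathsf E_ip_i}=(\hat P-P)+2P(1-\hat P)+2P(1-P)\le\Big(1+\frac4{c_0}\Big)(\hat P-P).
$$

This is the first inequality of Lemma 3 for $f=\mathbf 1_A$, with $\kappa=c_0/(4+c_0)$. For bounded increasing $f$, write

$$
f-\mathsf E_if=\int\big(\mathbf 1[f>t]-\mathsf P_i(f>t)\big)\,dt
$$

and apply the triangle inequality. The second inequality follows by exchanging $x$ and $y$ and replacing $f$ by $-f$. ∎
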